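\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\B{{\mathcal B}}
\def\n#1{{\left\|{#1}\right\|}}
\def\jp#1{{\left\langle{#1}\right\rangle}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}

\title[$L^p$-regularity for hyperbolic systems]
{Sharp $L^p$-regularity for hyperbolic systems with multiple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L45; Secondary 35S30, 42B15, 32B20}
\keywords{Hyperbolic systems, variable multiplicities, $L^p$-estimates, subanalytic functions}

\begin{document}

\begin{abstract}
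Solutions of strictly hyperbolic equations lose at most $(n-1)|1/p-1/2|$ derivatives in $L^p(\R^n)$. We prove the same global estimate, endpoint included, for two classes of systems with no restriction on the multiplicities or singularities of the characteristic roots. The first consists of symmetric systems with constant principal part and variable lower order terms. The second consists of uniformly diagonalisable systems with analytic time-dependent coefficients. We also show that the estimate fails for general symmetric systems with smooth coefficients, where the optimal loss is $n|1/p-1/2|$. An application is given to crystal optics.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is concerned with the $L^p$-regularity of the solution $u(t)=U(t)f$ of the first order $N\times N$ system
\begin{equation}\label{system}
\partial_tu+\sum_{j=1}^nA_j(t,x)\partial_{x_j}u+B(t,x)u=0,\qquad u(0,x)=f(x),
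\end{equation}
on $[0,T]\times\R^n$. Throughout, $n\ge2$, $1<p<\infty$, and the coefficients are smooth and bounded together with all their derivatives. The eigenvalues of $A(t,x,\xi)=\sum_jA_j(t,x)\xi_j$ are the {\it characteristic roots}, and the system is {\it symmetric} if the $A_j$ are Hermitian. We ask for which $s$ one has
\begin{equation}\label{est}
\n{U(t)f}_{L^p_\alpha(\R^n)}\le C\n{f}_{L^p_{\alpha+s}(\R^n)}\qquad(0\le t\le T),
\end{equation}
where $L^p_\alpha=\jp{D}^{-\alpha}L^p$ and $\jp{\xi}=(1+|\xi|^2)^{1/2}$.

\medskip
For constant coefficients the classical facts are these:
\begin{itemize}
\item for a symmetric system with $B=0$ and $p\ne2$, one can take $s=0$ only if the $A_j$ commute (Brenner \cite{Br1});
\item well-posedness in $L^2$ gives \eqref{est} for $s>n|1/p-1/2|$ (see Brenner \cite{Br2});
\item for the wave equation the best order is $s=(n-1)|1/p-1/2|$ (Miyachi \cite{Mi}, Peral \cite{Pe}).
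\end{itemize}
Seeger, Sogge and Stein extended the last order to Fourier integral operators, and hence to strictly hyperbolic equations. Their estimates are local, and were made global by Ruzhansky and Sugimoto.

\begin{thm}[\cite{SSS}, \cite{RS}]\label{Th:known}
Let $a(t,x,\xi)$ be a scalar classical symbol of order one with real principal part, whose symbol estimates are uniform on $[0,T]\times\R^n$. Then the solution operator of $D_t+a(t,x,D_x)$ satisfies \eqref{est} with $s=(n-1)|1/p-1/2|$.
\end{thm}

The problem we address is whether this order survives when the roots change multiplicity, as they do in crystal optics, anisotropic elasticity and magnetohydrodynamics. Kamotski and Ruzhansky \cite{KR} proved that it does if the principal symbol can be smoothly diagonalised and the roots meet with finite order along the bicharacteristics. Recently Ruzhansky and Sabitbek \cite{RSa} obtained $L^p$-estimates for classes of systems with smooth time-dependent characteristics, and for scalar equations with involutive characteristics.

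These results start from smooth roots, which serve to construct the phases of Fourier integral operators. In general the roots are only Lipschitz and the eigenprojections are discontinuous. This happens already for constant coefficients when $n\ge3$. To our knowledge, the order $(n-1)|1/p-1/2|$ has not been available for general symmetric systems with constant coefficients, even up to an arbitrarily small loss. We prove the following.

\begin{thm}\label{main}
Assume one of the following conditions:
\begin{itemize}
\item[(I)] The $A_j$ are constant Hermitian matrices, and $B=B(t,x)$.
\item[(II)] The $A_j=A_j(t)$ are real analytic near $[0,T]$, and $B=B(t)$. Each $A(t,\xi)$ can be written as $V\Lambda V^{-1}$ with $\Lambda$ real and diagonal and with $|V|+|V^{-1}|$ bounded independently of $t$ and $\xi$.
\end{itemize}
Then \eqref{est} holds with $s=(n-1)|1/p-1/2|$ for all $1<p<\infty$ and $\alpha\in\R$. Moreover, $U(t)\jp{D}^{-(n-1)/2}$ is bounded from the Hardy space $H^1(\R^n)$ to $L^1(\R^n)$.
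\end{thm}

No continuity of $V$ is required in (II). Thus (II) covers all symmetric systems with analytic coefficients depending on $t$ alone, and all strongly hyperbolic systems with constant coefficients. The order cannot be lowered (see Corollary \ref{Cor:Maxwell}).

For general smooth coefficients the answer is negative, and the loss can be as large as the energy estimate allows.

\begin{thm}\label{Th:smooth}
Every symmetric system \eqref{system} satisfies \eqref{est} with $\alpha=0$ and $s=n|1/p-1/2|$. There is a real symmetric $2\times2$ system, with $B=0$ and $T=4$, for which \eqref{est} with $\alpha=0$ fails for all $p\ne2$ and all $s<n|1/p-1/2|$. Its coefficients can be taken to depend on $t$ alone, or on $x_1$ alone.
\end{thm}

The first assertion is routine; the new part is the example, which is built on the Rudin--Shapiro recursion \cite{Ru}. It shows that analyticity cannot be replaced by smoothness in (II). We do not decide the case of analytic principal parts depending on $x$.

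\medskip
Our starting point is the argument of Ruzhansky and Sugimoto \cite{RS}. They bound a kernel by a negative power of a function $H$ that measures the distance to its singular set. For large atoms, the region where $H$ is small is then handled by the Cauchy--Schwarz inequality and the $L^2$-estimate. Only the volume of this region matters, so its geometry can be arbitrarily complicated. In \cite{RS} this is done at unit scale and above, in order to pass from local to global estimates. We use it for that purpose too, but our main step is to run it at the scale of the wavelength. At that scale integration by parts is not available. We obtain the decay in $H$ from finiteness theorems of subanalytic geometry instead (Lemma \ref{Lem:kernel}).

The outcome is a Seeger--Sogge--Stein theorem for multipliers whose phases and amplitudes may be discontinuous. It is stated in Section \ref{S2} and proved in Section \ref{S3}. In Section \ref{S4} we write the propagators as superpositions of such multipliers. Section \ref{S5} contains the counterexample, and Section \ref{S6} an application.

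\medskip
Several other ideas are borrowed. The tameness of volumes of sublevel sets was used to bound oscillatory integrals by Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. Removing a degenerate region whose size is a small power of the frequency, and adapting the second dyadic decomposition to the Hessian, both come from Tao \cite{Ta}. The expansion by occupation times in Section \ref{S4} is in the spirit of Kac's treatment of the telegraph equation \cite{Ka}. For the singularities of fundamental solutions with multiple characteristics we refer to Atiyah, Bott and G\aa rding \cite{ABG} and Melrose and Uhlmann \cite{MU}, and for time decay in crystal optics to Liess \cite{Li}.

\medskip
We write
\[
\n{f}_*=\sup_Q\n{f}_{L^1(Q)},
\]
where $Q$ runs over the translates of $[0,1]^n$. Thus $\n{f}_*\le\min(\n{f}_{L^1},\n{f}_{L^2})$ and $\n{f*g}_*\le\n{f}_*\n{g}_{L^1}$. An {\it atom of radius $R$} is a function with mean zero, supported in a ball of radius $R$ and bounded by the reciprocal of its volume. Standard facts on $H^1$ can be found in \cite{St}.

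\section{Main results}\label{S2}

We first describe the singularities that are allowed.

\begin{defn}
A set is called {\it subanalytic} if it is globally subanalytic, that is, definable in the structure $\R_{\rm an}$. It is called {\it definable} if it is definable in the larger structure $\R_{\rm an,exp}$. A map has either property if its graph does. A family of sets or maps, indexed by finitely many real parameters, has either property if it does so jointly in the variables and the parameters.
\end{defn}

Semialgebraic maps are subanalytic, and so are restrictions of analytic maps to compact cubes. Both classes are closed under first order definitions, such as taking derivatives, boundaries or distances. From a subanalytic family of nonempty sets one can select points subanalytically. See \cite{DM} for these facts.

Let $v:S^{n-1}\to[0,1]^m$ be a subanalytic map, not necessarily continuous. For functions $\Phi$ and $\beta$ on $[0,1]^m$, with $\Phi$ real, let $\mathcal P$ be the Fourier multiplier operator with symbol
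\begin{equation}\label{symbol}
e^{i|\xi|\Phi(v(\omega))}\beta(v(\omega)),\qquad \omega=\xi/|\xi|.
\end{equation}
Any compact box may of course replace $[0,1]^m$.

\begin{thm}\label{Th:local}
Let $r=160n^2$ and $\Phi,\beta\in C^r([0,1]^m)$. Then
\[
\big\|\mathcal P\jp{D}^{-(n-1)/2}f\big\|_*\le C\n{\beta}_{C^r}\n{f}_{H^1}\qquad(f\in H^1\cap L^2).
\]
The constant is uniform when $v$ ranges over a subanalytic family and $\Phi$ over a bounded subset of $C^r$.
\end{thm}

It is important for case (II) that $r$ depends neither on $v$ nor on $m$.

A single operator $\mathcal P$ has poor decay at infinity. We therefore pass to global estimates only after such operators have been reassembled into a propagator. The following is the principle of \cite{RS}, adapted to operators with finite speed of propagation.

\begin{thm}\label{Th:global}
Let $\kappa>0$, and let $U$ be a linear operator such that:
\begin{itemize}
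\item[(A1)] $U$ is bounded on $L^2(\R^n;\C^N)$.
\item[(A2)] For some $R_0$, $Uf$ vanishes at distance greater than $R_0$ from $\supp f$.
\item[(A3)] $\|U\jp{D}^{-\kappa/2}f\|_*\le C\n{f}_{H^1}$ for $f\in H^1\cap L^2$.
\end{itemize}
Then $U\jp{D}^{-\kappa/2}$ is bounded from $H^1$ to $L^1$, and $U$ is bounded from $L^p_{\kappa(1/p-1/2)}$ to $L^p$ for $1<p\le2$. The bounds depend on $U$ only through the constants in {\rm (A1)--(A3)}.
\end{thm}

Theorem \ref{main} will follow by checking these conditions with $\kappa=n-1$.

\section{Proof of Theorem \ref{Th:local}}\label{S3}

We use three known results.
\begin{itemize}
\item[(S1)] The sets of a definable family have a bounded number of connected components. A definable map on an open subset of $\R^k$ is of class $C^M$, for any given $M$, outside a relatively closed definable set of dimension less than $k$. The boundary of a definable subset of $\R^k$ has dimension less than $k$, and definable maps do not increase dimension \cite{DM}.
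\item[(S2)] If the sets of a definable family lie in a fixed ball and have dimension at most $k$, then each is covered by $Ch^{-k}$ balls of radius $h$, for $0<h\le1$. This follows from the uniform $C^1$-parametrisation theorem \cite{PW}.
\item[(S3)] If $q_y$ is a uniformly bounded subanalytic family of functions on a cube, then $y\mapsto\int q_y$ is definable \cite{CLR, CM}.
\end{itemize}
If $v$ depends on parameters, we include them in every family below. This gives the stated uniformity.

We normalise $\n{\beta}_{C^r}=1$, take $\beta$ real, and put $d=n-1$ and $I=(-1,1)^d$. Up to a null set, $\R^n$ is the union of $2n$ rotated copies of the sector
\[
\Gamma=\{\xi=\rho(\theta,1):\rho>0,\ \theta\in I\},
\]
so we may restrict the symbol to $\Gamma$. Regard $v$ as a function of $\theta$, append $\theta$ to its components, and replace $\Phi$ by $\jp{\theta}\Phi$. The symbol becomes $e^{i\rho\psi(\theta)}b(\theta)$, where
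\[
\psi=\Phi\circ v,\qquad b=\beta\circ v.
\]

Fix $0\le\eta\in C_0^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\eta(2^{-j}\rho)=1$ for $\rho>0$. From now on $\lambda$ runs over the powers of $2$ with $\lambda\ge\lambda_0$, where $\lambda_0=\lambda_0(n)$ is large. For $x=(x',x_n)$ and a function $q$ on $I$, set
\[
K_\lambda[\psi,q](x)=\lambda^{-d/2}\int_I\int_0^\infty
e^{i\rho(x_n+x'\cdot\theta+\psi(\theta))}q(\theta)\eta(\rho/\lambda)\rho^d\,d\rho\,d\theta.
\]
Plancherel's theorem gives
\begin{equation}\label{planch}
\n{K_\lambda[\psi,q]}_{L^2}\le C\lambda^{1/2}\n{q}_{L^2}.
\end{equation}
Outside a bounded part of $\Gamma$ we have $\jp{\xi}^{-d/2}=m_0(\xi)\sum_\lambda\lambda^{-d/2}\eta(\xi_n/\lambda)$, where $m_0$ is a standard symbol of order zero on $\R^n$. The operator $m_0(D)$ is bounded on $H^1$, and a bounded multiplier with compact support maps $L^1$ to $L^\infty$. By the atomic decomposition it therefore suffices to prove
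\begin{equation}\label{goal}
\sum_\lambda\n{K_\lambda[\psi,b]*a}_*\le C
\end{equation}
for all atoms $a$ centred at the origin.

The first lemma treats subanalytic phases with a small loss. It also gains when the amplitude has small support.

\begin{lem}\label{Lem:kernel}
Let $(\psi_y,q_y)$ be a subanalytic family of real functions on $I$ with $|q_y|\le1$, and let $\varepsilon>0$. Then, uniformly in $y$ and $\lambda$,
\[
\n{K_\lambda[\psi_y,q_y]}_*\le C\big(\lambda^\varepsilon\n{q_y}_{L^2}+\lambda^{-1}\big).
\]
\end{lem}

\begin{proof}
The function $k(s)=\int e^{i\rho s}\eta(\rho)\rho^d\,d\rho$ is a Schwartz function, and all its moments vanish. By Fubini's theorem the kernel $K=K_\lambda[\psi_y,q_y]$ is
\begin{equation}\label{Kg}
K(x)=-\lambda^{2+d/2}\int_\R k'(\lambda(x_n+s))g(s)\,ds,
\end{equation}
where
\[
g(s)=\int_{\{\theta\in I:\,x'\cdot\theta+\psi_y(\theta)<s\}}q_y(\theta)\,d\theta.
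\]
We have $|g|\le2^d$, and $g$ is a definable function of $(y,x',s)$ by (S3).

Fix an integer $M$. By (S1) there is a nonempty set $Y=Y(y,x')\subset\R$, with a uniformly bounded number of points, such that on each component of $\R\setminus Y$ the function $g$ is $C^{M+1}$ and none of $g',\dots,g^{(M+1)}$ changes sign. We claim that
\begin{equation}\label{gder}
|g^{(j)}(s)|\le C\dist(s,Y)^{-j}\qquad(1\le j\le M,\ s\notin Y).
\end{equation}
Indeed, $|g^{(j)}|$ is monotone on the component containing $s$. It is therefore at least $|g^{(j)}(s)|$ on an interval of length $\dist(s,Y)/2$ with endpoint $s$. The $j$th difference of $g$ across this interval, with step $\dist(s,Y)/(2j)$, is bounded by $2^{j+d}$. The mean value theorem gives \eqref{gder}.

Now set
\[
H(x)=\dist(-x_n,Y(y,x')).
\]
Suppose $H(x)>0$, and let $P$ be the Taylor polynomial of $g$ of degree $M-1$ at $-x_n$. Then
\[
|g(s)-P(s)|\le C\big(|s+x_n|/H(x)\big)^M\qquad(s\in\R).
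\]
For $|s+x_n|\le H(x)/2$ this is Taylor's formula with \eqref{gder}. For other $s$ we bound $g$ and $P$ separately. Since $P$ contributes nothing to \eqref{Kg}, we obtain
\[
|K(x)|\le C\lambda^{1+d/2}(\lambda H(x))^{-M}.
\]
If $M$ is large, this is at most $C\lambda^{-1}$ where $H(x)\ge\lambda^{2\varepsilon-1}$. Hence the set where $|K|>C\lambda^{-1}$ meets each line $x'=\text{const}$, and so each unit cube, in measure $O(\lambda^{2\varepsilon-1})$. On this set we use the Cauchy--Schwarz inequality and \eqref{planch}.
\end{proof}

Next we isolate the directions in which $v$ is irregular. For $0<\delta\le1$, let $G_\delta$ be the open set of $\theta\in I$ near which $v$ is $C^r$ and at which
\[
|\partial^\alpha v_i(\theta)|<2\delta^{-|\alpha|}\qquad(|\alpha|\le r,\ 1\le i\le m).
\]
Put $Z_\delta=\R^d\setminus G_\delta$. These are subanalytic families, $Z_{\delta/2}\subset Z_\delta$, and
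\begin{equation}\label{der}
|\partial^\alpha\psi|+|\partial^\alpha b|\le C\delta^{-|\alpha|}\quad\text{on }G_\delta\qquad(|\alpha|\le r).
\end{equation}

\begin{lem}\label{Lem:measure}
The set $\{\theta\in I:\dist(\theta,Z_\delta)\le4\delta\}$ has measure at most $C\delta$.
\end{lem}

\begin{proof}
Near almost every point of $I\cap Z_\delta$ the map $v$ is $C^r$. At such a point there are $i$, $k$ and $|\alpha|<r$ with
\[
|\partial^\alpha v_i|<2\delta^{-|\alpha|},\qquad|\partial_k\partial^\alpha v_i|\ge2\delta^{-|\alpha|-1}.
\]
On a line parallel to the $k$th axis, these conditions define a bounded number of intervals by (S1), each of length at most $2\delta$. Hence $|I\cap Z_\delta|\le C\delta$. The remaining points are within $4\delta$ of $\partial G_\delta$. This boundary has dimension at most $d-1$, so (S2) completes the proof.
\end{proof}

Take $0\le\varphi\in C_0^\infty(\{|y|<1\})$ with integral $1$, and define on $I$
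\[
\chi_\delta=\int 1_{E(\delta,y)}\varphi(y)\,dy,\qquad
E(\delta,y)=\{\theta\in I:\dist(\theta-\delta y,Z_\delta)\le2\delta\}.
\]
Then $|\partial^\alpha\chi_\delta|\le C_\alpha\delta^{-|\alpha|}$. Also $\chi_\delta=1$ within distance $\delta$ of $Z_\delta$, and $\chi_\delta=0$ beyond distance $3\delta$. In particular $\chi_1=1$. Put $\gamma=1/(10n)$, and let $\delta(\lambda)$ be the largest power of $2$ smaller than $\lambda^{-\gamma}$. With $\delta$ running over powers of $2$, we have
\begin{equation}\label{split}
b=b\chi_{\delta(\lambda)}+\sum_{\lambda^{-\gamma}\le\delta\le1}q_\delta,\qquad q_\delta=b(\chi_\delta-\chi_{\delta/2}).
\end{equation}

The functions $\psi$ and $b$ need not be subanalytic, so we approximate them. Given $0<h\le1$, partition $[0,1]^m$ into cubes of side comparable to $h$. By (S1) and (S2), $v(I)$ meets at most $Ch^{-d}$ of them. Let $I_\nu$ be their preimages, and let $\Phi_\nu,\beta_\nu$ be the Taylor polynomials of $\Phi,\beta$ of degree $r-1$ at their centres. On the $\nu$th cube,
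\begin{equation}\label{taylor}
|\partial^\alpha(\Phi-\Phi_\nu)|+|\partial^\alpha(\beta-\beta_\nu)|\le Ch^{r-|\alpha|}\qquad(|\alpha|\le2).
\end{equation}
The sets $I_\nu$ and the functions $\psi_\nu=\Phi_\nu\circ v$, $b_\nu=\beta_\nu\circ v$ belong to fixed subanalytic families. The parameters are the cube and the coefficients of the polynomials.

\begin{lem}\label{Lem:bad}
We have $\n{K_\lambda[\psi,b\chi_{\delta(\lambda)}]}_*\le C\lambda^{-\gamma/4}$.
\end{lem}

\begin{proof}
By averaging, we may replace $\chi_{\delta(\lambda)}$ by $1_E$, where $E=E(\delta(\lambda),y)$ and $|y|<1$. Lemma \ref{Lem:measure} gives $|E|\le C\lambda^{-\gamma}$. Take $h=\lambda^{-\gamma/(8n)}$, so that $h^r=\lambda^{-2}$. By \eqref{taylor} and Plancherel's theorem,
\[
\Big\|K_\lambda[\psi,b1_E]-\sum_\nu K_\lambda[\psi_\nu,b_\nu1_{E\cap I_\nu}]\Big\|_{L^2}
\le C\lambda^{3/2}h^r=C\lambda^{-1/2}.
\]
The sum has at most $C\lambda^{\gamma/8}$ terms. By Lemma \ref{Lem:kernel} with $\varepsilon=\gamma/8$, the norm $\n{\cdot}_*$ of each is at most $C\lambda^{\gamma/8-\gamma/2}$.
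\end{proof}

\begin{lem}\label{Lem:hess}
For all $z\in\R^d$ and $0<\delta\le1$,
\[
\int_{G_\delta\cap\{|\nabla\psi-z|\le1\}}|\det\psi''|\,d\theta\le C\delta^{-1/2}.
\]
\end{lem}

\begin{proof}
Take $h=\delta^{1/(2n)}$, so that $h^{r-2}\le\delta^{2n}$. On $G_\delta\cap I_\nu$, the chain rule and \eqref{taylor} give
\begin{align*}
|\nabla\psi-\nabla\psi_\nu|&\le Ch^{r-1}\delta^{-1}\le C,\\
|\det\psi''-\det\psi_\nu''|&\le Ch^{r-2}\delta^{-2d}\le C.
\end{align*}
The solutions in $G_\delta$ of $\nabla\psi_\nu=z'$ with $\det\psi_\nu''\ne0$ are isolated, so their number is uniformly bounded by (S1). By the area formula, the integral of $|\det\psi_\nu''|$ over $G_\delta\cap\{|\nabla\psi_\nu-z|\le C\}$ is bounded. It remains to sum over at most $Ch^{-d}\le C\delta^{-1/2}$ indices $\nu$.
\end{proof}

\begin{lem}\label{Lem:good}
Let $\lambda^{-\gamma}\le\delta\le1$ and $K=K_\lambda[\psi,q_\delta]$. Then
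\begin{equation}\label{good1}
\n{K}_*\le C\delta^{1/4},
\end{equation}
and for every atom $a$ of radius $R$ centred at the origin,
\begin{equation}\label{good2}
\n{K*a}_*\le C\delta^{-d}\min\big(\lambda R,(\lambda R)^{-1}\big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
The hypothesis says that $\lambda^{-1/5}\le\delta^{2n}$. The open $\delta/2$-neighbourhood $\mathcal N$ of $\supp q_\delta$ lies in $G_{\delta/2}$, so the bounds \eqref{der} hold there. By Lemma \ref{Lem:measure}, $|\mathcal N|\le C\delta$.

\smallskip
{\it Decomposition.} Split $q_\delta$ by a smooth partition of unity subordinate to cubes $J$ of side $\lambda^{-2/5}$ with bounded overlap. Let $\theta_J$ be the centre of $J$, and let $\mu_1,\dots,\mu_d$ be the eigenvalues of $\psi''(\theta_J)$. Split the piece on $J$ again, using boxes $\Pi$ parallel to the eigenvectors, with sides
\[
\ell_i=\lambda^{-1/2}\big(|\mu_i|+\lambda^{-1/5}\big)^{-1/2}.
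\]
Note that $c\delta\lambda^{-1/2}\le\ell_i\le\lambda^{-2/5}$. If $\lambda_0$ is large, all these cubes and boxes lie within distance $\delta/8$ of $\supp q_\delta$. For $\theta\in J$,
\[
\prod_i\big(|\mu_i|+\lambda^{-1/5}\big)\le|\det\psi''(\theta)|+C\delta^{-2d-1}\lambda^{-1/5}\le|\det\psi''(\theta)|+C.
\]
So the number of boxes arising from $J$ is at most
\begin{equation}\label{count}
C\lambda^{d/2}\int_J\big(1+|\det\psi''|^{1/2}\big)\,d\theta.
\end{equation}
In total there are at most $C\delta^{-d}\lambda^{d/2}$ boxes.

Write the points of $\Pi$ as $\theta_\Pi+Sy$ with $|y|\le C$, where the columns of $S$ are the edges of $\Pi$. The function
\[
e(y)=\lambda\big(\psi(\theta_\Pi+Sy)-\psi(\theta_\Pi)-\nabla\psi(\theta_\Pi)\cdot Sy\big)
\]
is bounded in $C^{n+1}$. Indeed, $\lambda S^T\psi''(\theta_J)S$ is bounded by the choice of the $\ell_i$. The rest of the Hessian of $e$, and its higher derivatives, are $O(\lambda(\lambda^{-2/5}/\delta)^3)=O(1)$.

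In the integral for the corresponding piece $K_\Pi$ of $K$, substitute $\rho=\lambda\sigma$ and $\theta=\theta_\Pi+S\zeta/\sigma$. The phase becomes $X_\Pi(x)\cdot(\zeta,\sigma)+\sigma e(\zeta/\sigma)$, where
\[
X_\Pi(x)=\lambda\big(S^T(x'+\nabla\psi(\theta_\Pi)),\ x_n+x'\cdot\theta_\Pi+\psi(\theta_\Pi)\big).
\]
We absorb $e^{i\sigma e(\zeta/\sigma)}$ in the amplitude, which then has bounded support and bounded $C^{n+1}$ norm. Integration by parts gives
\[
|K_\Pi|\le C\lambda^{-d/2}\lambda^n|\det S|\,(1+|X_\Pi|)^{-n-1}.
\]
The Jacobian of $X_\Pi$ is $\lambda^n|\det S|$. Hence
\begin{equation}\label{tail}
\int_{|X_\Pi|\ge L}|K_\Pi|\,dx\le C\lambda^{-d/2}(1+L)^{-1}\qquad(L\ge0).
\end{equation}
In particular $\n{K}_{L^1}\le C\delta^{-d}$. We also note that
\begin{equation}\label{Xlower}
|X_\Pi(x)|\ge c\delta\lambda^{1/2}|x'+\nabla\psi(\theta_\Pi)|.
\end{equation}

\smallskip
{\it Proof of \eqref{good1}.} Let $Q$ be a unit cube with centre $z$, and let $C_0$ be a large constant. Consider first the cubes $J$ with $|z'+\nabla\psi(\theta_J)|\ge C_0$. Since $\nabla\psi$ varies by $O(1)$ over $J$ and its boxes, \eqref{Xlower} gives $|X_\Pi|\ge c\delta\lambda^{1/2}$ on $Q$. By \eqref{tail}, these cubes contribute at most $C\delta^{-d-1}\lambda^{-1/2}\le C\delta$ to $\n{K}_{L^1(Q)}$.

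The union $E$ of the other cubes lies in $\mathcal N\cap\{|z'+\nabla\psi|\le C\}$. By \eqref{count}, \eqref{tail} and Lemma \ref{Lem:hess}, they contribute at most
\[
C|E|+C|E|^{1/2}\Big(\int_E|\det\psi''|\,d\theta\Big)^{1/2}\le C\delta^{1/4}.
\]

\smallskip
{\it Proof of \eqref{good2}.} Here we follow \cite{SSS}, keeping track of $\delta$. If $\lambda R\le1$, the cancellation of $a$ and Bernstein's inequality give
\[
\n{K*a}_{L^1}\le R\n{\nabla K}_{L^1}\le C\delta^{-d}\lambda R.
\]
Otherwise we use
\begin{equation}\label{L2atom}
\n{K*a}_{L^2}\le C\lambda^{-d/2}R^{-n/2},
\end{equation}
which already suffices if $R\ge1$.

Let $\lambda^{-1}\le R\le1$ and $L=(\lambda R)^{1/2}$. Let $\mathcal E$ be the $R$-neighbourhood of $\bigcup_\Pi\{|X_\Pi|\le L\}$. By \eqref{Xlower}, each $x\in\mathcal E$ satisfies
\begin{equation}\label{plate}
|x'+\nabla\psi(\theta)|\le CR^{1/2}/\delta,\qquad|x_n+x'\cdot\theta+\psi(\theta)|\le CR
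\end{equation}
for some centre $\theta=\theta_\Pi$. Since $|\psi''|\le C\delta^{-2}$ on $\mathcal N$, these inequalities persist, with a larger $C$, when $\theta$ moves by at most $\delta R^{1/2}/4$. So we need only $C(\delta R^{1/2})^{-d}$ values of $\theta$ in \eqref{plate}, and $|\mathcal E|\le C\delta^{-2d}R$. By the Cauchy--Schwarz inequality and \eqref{L2atom},
\[
\n{K*a}_{L^1(\mathcal E)}\le C\delta^{-d}(\lambda R)^{-d/2}.
\]
By \eqref{tail}, the norm on the complement of $\mathcal E$ is at most $C\delta^{-d}L^{-1}$.
\end{proof}

We can now prove \eqref{goal}. The first term of \eqref{split} gives a convergent sum over $\lambda$ by Lemma \ref{Lem:bad}. For the other terms we take the geometric mean of \eqref{good1} and \eqref{good2}, with weights $1-1/(8n)$ and $1/(8n)$. This gives
\[
\n{K_\lambda[\psi,q_\delta]*a}_*\le C\delta^{1/8}\min\big(\lambda R,(\lambda R)^{-1}\big)^{1/(16n)}.
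\]
The right hand side is summable over dyadic $\delta$ and $\lambda$, uniformly in $R$. Theorem \ref{Th:local} is proved.

\section{Proof of Theorems \ref{Th:global} and \ref{main}}\label{S4}

\begin{proof}[Proof of Theorem \ref{Th:global}]
We argue as in \cite{RS}. The hypotheses are invariant under translations, so let $a$ be an atom of radius $R$ centred at the origin. Put $g=\jp{D}^{-\kappa/2}a$ and $\bar R=\max(R,1)$. The decay of the Bessel kernel gives $|g(x)|\le Ce^{-c|x|}$ for $|x|\ge2\bar R$.

By (A1) and (A2), $\n{Ug}_{L^1(Q)}$ is controlled by the $L^2$ norm of $g$ on the $(R_0+1)$-neighbourhood of the unit cube $Q$. Summing over cubes, we get $\n{Ug}_{L^1(|x|\ge C_1\bar R)}\le C$ for a large $C_1$.

If $R\ge1$, the norm on $\{|x|\le C_1\bar R\}$ is at most $CR^{n/2}\n{a}_{L^2}\le C$ by (A1). If $R\le1$, this ball is covered by a bounded number of unit cubes, and (A3) applies. Thus $\n{Ug}_{L^1}\le C$.

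By (A3) the operator $U\jp{D}^{-\kappa/2}$ extends continuously from $H^1$ to $L^1_{loc}$. So the bound on atoms gives its boundedness from $H^1$ to $L^1$. The operators $\jp{D}^{iy}$ are bounded on $H^1$ with polynomial growth in $y\in\R$. Complex interpolation with (A1), as in \cite{FS}, finishes the proof.
\end{proof}

For case (I) we need to know how a solution depends on a large diagonal potential. We regard a unitary matrix $V$ as an additional variable. Let $\mathcal H_k$ be the $L^2$-Sobolev space of order $k$ of $N\times N$ matrix functions of $(x,V)\in\R^n\times\mathrm U(N)$. Its norm $\n{\cdot}_k$ is defined using $\partial_x$ and invariant vector fields on $\mathrm U(N)$. Let $E_j$ be the orthogonal projection that keeps the $j$th row of a matrix. For $0<\varepsilon\le1$ put
\[
\B(t)=-\sum_{j=1}^nV^*A_jV\,\partial_{x_j}(1-\varepsilon\Delta_x)^{-1}-V^*B(t,x)V.
\]
This operator is bounded on each $\mathcal H_k$. The sum is skew-adjoint on $\mathcal H_0$, and its commutator with $k$ derivatives maps $\mathcal H_k$ to $\mathcal H_0$ uniformly in $\varepsilon$. Hence
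\begin{equation}\label{energy}
\operatorname{Re}(\B(t)w,w)_k\le C_k\n{w}_k^2,\qquad\n{\B(t)w}_k\le C_k\n{w}_{k+1},
\end{equation}
with $C_k$ independent of $\varepsilon$.

For a nonempty set $J\subset\{1,\dots,N\}$ and $s\in[0,\infty)^J$, write $|s|=\sum s_j$. Let $\Sigma_J(t)=\{s:|s|=t\}$. We give this simplex the measure $\nu$ determined by $ds=d\nu\,dt$; it is a unit point mass if $J$ has one element.

\begin{lem}\label{Lem:occupation}
Let $F_0\in\bigcap_k\mathcal H_k$. There are functions $w^J(s)$, independent of $\tau\in\R^N$, such that the solution of
\[
\partial_tF+i\diag(\tau)F=\B(t)F,\qquad F(0)=F_0,
\]
is
\[
F(t)=\sum_J\int_{\Sigma_J(t)}e^{-is\cdot\tau}w^J(s)\,d\nu(s).
\]
For every $k$ they satisfy, uniformly in $\varepsilon$ and $0\le t\le T$,
\[
\int_{\Sigma_J(t)}\|w^J\|_k\,d\nu\le C_k\n{F_0}_{k+N}.
\]
\end{lem}

Here $s_j$ plays the role of the time spent in the $j$th mode, and $J$ is the set of modes visited.

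\begin{proof}
We define $w^J=\sum_{j\in J}w^J_j$, with $w^J_j$ in the range of $E_j$, by induction on the size of $J$. On $\{|s|\le T\}$ we solve the Goursat problem
\[
\partial_{s_j}w^J_j=E_j\B(|s|)w^J,\qquad
w^J_j\big|_{s_j=0}=
\begin{cases}
E_jF_0,&J=\{j\},\\
E_j\B(|s|)w^{J\setminus\{j\}},&\text{otherwise}.
\end{cases}
\]
Since $\B$ is bounded, the integral form of this problem is a contraction in the norm $\sup e^{-L|s|}\n{w(s)}_k$ for large $L$. So there is a continuous solution with values in every $\mathcal H_k$, and $\partial_{s_j}w_j^J$ is continuous.

If $j\in J$ and $h$, $\partial_{s_j}h$ are continuous, then integration in $s_j$ gives
\begin{equation}\label{ftc}
\int_{\Sigma_J(t)}h\,d\nu=\int_0^t\!\int_{\Sigma_J(t')}\partial_{s_j}h\,d\nu\,dt'
+\int_0^t\!\int_{\Sigma_{J\setminus\{j\}}(t')}h|_{s_j=0}\,d\nu\,dt'.
\end{equation}
The last term is to be read as $h(0)$ if $J=\{j\}$.

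Let $F^J(t)$ be the $J$th term in the asserted formula, and let $F^\emptyset=0$. Taking $h=e^{-is\cdot\tau}w_j^J$ in \eqref{ftc}, we find
\[
(\partial_t+i\tau_j)E_jF^J=E_j\B(t)\big(F^J+F^{J\setminus\{j\}}\big)\qquad(j\in J).
\]
As $J$ runs over the sets containing $j$, every subset of $\{1,\dots,N\}$ appears exactly once on the right. Since $E_jF^J=0$ for $j\notin J$, the sum $\sum_JF^J$ solves the equation. Its initial value is $\sum_jE_jF_0=F_0$.

Finally put $e^J_k(t)=\int_{\Sigma_J(t)}\|w^J\|_k^2\,d\nu$. Take $h=\|w^J_j\|_k^2$ in \eqref{ftc} and sum over $j\in J$. We have $\sum_j\partial_{s_j}\|w_j^J\|_k^2=2\operatorname{Re}(\B w^J,w^J)_k$, so \eqref{energy} gives
\[
e^J_k(t)\le C\int_0^te^J_k\,dt'+C\sum_{j\in J}\int_0^te^{J\setminus\{j\}}_{k+1}\,dt'.
\]
If $J$ has one element, the last sum is replaced by $\n{F_0}_k^2$. Gronwall's inequality and induction on $J$ give $e_k^J(t)\le C\n{F_0}_{k+N}^2$. The Cauchy--Schwarz inequality completes the proof.
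\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm (I)}]
Conditions (A1) and (A2) for $U(t)$ are the energy estimate and the finite speed of propagation. We check (A3) with $\kappa=n-1$. All constants will depend on $B$ only through bounds for its derivatives. So we may translate, and consider one unit cube $Q$.

Choose $\chi\in C_0^\infty(\R^n)$ equal to $1$ on the $(R_0+1)$-neighbourhood of $Q$. For a Schwartz function $g$ and $x\in Q$,
\begin{equation}\label{rep}
U(t)g(x)=U(t)(\chi g)(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\sigma(t,x,\xi)\widehat g(\xi)\,d\xi,
\end{equation}
where the matrix $\sigma$ solves
\[
\Big(\partial_t+iA(\xi)+\sum_jA_j\partial_{x_j}+B\Big)\sigma=0,\qquad\sigma|_{t=0}=\chi\,\mathrm{Id}.
\]
Let $\sigma_\varepsilon$ solve the same problem with $\partial_{x_j}(1-\varepsilon\Delta_x)^{-1}$ in place of $\partial_{x_j}$. The constant skew-Hermitian matrix $iA(\xi)$ drops out of all energy estimates. Hence $\sigma_\varepsilon\to\sigma$ in $L^2_x$ uniformly in $\xi$. It suffices to estimate \eqref{rep} with $\sigma_\varepsilon$, uniformly in $\varepsilon$.

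Select subanalytic maps $V:S^{n-1}\to\mathrm U(N)$ and $\tau:S^{n-1}\to\R^N$ such that $A(\omega)=V(\omega)\diag(\tau(\omega))V(\omega)^*$. Lemma \ref{Lem:occupation} with $F_0=\chi\,\mathrm{Id}$ gives
\[
\sigma_\varepsilon(t,x,\xi)=\sum_J\int_{\Sigma_J(t)}e^{-i|\xi|s\cdot\tau(\omega)}
\big[Vw^J(s;x,V)V^*\big]_{V=V(\omega)}\,d\nu(s).
\]
Multiply the expression in brackets by a cut-off in $x$ that equals $1$ on $Q$, and expand it in a Fourier series on a larger cube. Extend the coefficients from $\mathrm U(N)$ to all matrices $V$, using a tubular neighbourhood and a cut-off. If $k$ is large, Sobolev's embedding shows that the coefficient with index $\mu\in\mathbb Z^n$ has $C^r$ norm at most $C\jp{\mu}^{-n-1}\|w^J(s)\|_k$.

Up to a unimodular function of $x$, each entry of each term is now a symbol \eqref{symbol}, with $v=(V,\tau)$ and $\Phi(V,\tau)=-s\cdot\tau$. We apply Theorem \ref{Th:local}, sum over $\mu$ and $J$, and integrate in $s$. This gives (A3) for Schwartz functions in $H^1$, and then for all $f\in H^1\cap L^2$ by density. Theorem \ref{Th:global} now yields the $H^1$ assertion, and \eqref{est} for $\alpha=0$ and $1<p\le2$.

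Suppose that \eqref{est} holds, for some $\alpha$, for all systems of type (I). The vector $(u,\partial_{x_1}u,\dots,\partial_{x_n}u)$ solves such a system, which gives the estimate for $\alpha+1$. To reach $\alpha-1$, write $f=f_0+\sum\partial_{x_j}f_j$ with $\n{f_j}_{L^p_{\alpha+s}}\le C\n{f}_{L^p_{\alpha-1+s}}$. Denote the operator in \eqref{system} by $\mathcal L$. Then $u=u_0+\sum\partial_{x_j}u_j$, where
\[
\mathcal Lu_j=0\quad(j\ge1),\qquad\mathcal Lu_0=\sum_{j=1}^n(\partial_{x_j}B)u_j,
\]
with initial data $f_0,\dots,f_n$. This system is again of type (I). Thus \eqref{est} holds for all integers $\alpha$, and by interpolation for all real $\alpha$.

Finally, $U(t)^*$ is the solution operator at time $t$ of the system with coefficients $-A_j$ and $B(t-\cdot,x)^*$. Duality gives the range $p>2$.
\end{proof}

For case (II) we use the cellular form of the Yomdin--Gromov lemma, due to Binyamini and Novikov \cite{BN}. We state the consequence that we need.
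\begin{itemize}
\item[(S4)] Let $\Psi$ be a bounded subanalytic map on $S^{n-1}\times(0,T)$, and let $k\ge1$. There are finitely many subanalytic maps
\[
(0,1)^{d_i}\times(0,1)\ni(y,\sigma)\longmapsto(\Omega_i(y),T_i(y,\sigma))\in S^{n-1}\times(0,T)
\]
whose images cover all but finitely many points of each fibre $\{\omega\}\times(0,T)$. Each $\Omega_i$ is injective and each $T_i(y,\cdot)$ is strictly increasing. These maps, and their compositions with $\Psi$, are $C^k$ with bounded derivatives up to order $k$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm (II)}]
Now $U(t)$ is the Fourier multiplier operator whose symbol solves
\[
\partial_tM+(iA(t,\xi)+B(t))M=0,\qquad M(0,\xi)=\mathrm{Id}.
\]
Since $A$ is subanalytic on $[0,T]\times S^{n-1}$, we can select a bounded subanalytic map $\Psi=(V,V^{-1},\tau)$ with $A(t,\omega)=V\diag(\tau)V^{-1}$. Apply (S4) with $k=r+2$. The resulting functions extend to $C^{r+1}$ functions on the closed cubes.

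Given $\omega$ and $t$, consider the intervals $T_i(y_i,(0,1))$, where $y_i=\Omega_i^{-1}(\omega)$ whenever this exists. Cut $(0,t)$ at their endpoints, and assign to each subinterval the first $i$ whose interval contains it. The set of pairs $(\omega,t)$ splits into finitely many subanalytic sets, on each of which the number $L$ of subintervals and the list of indices $i_1,\dots,i_L$ are constant. We work on one such set $\mathcal S$.

There the $l$th subinterval is $T_{i_l}(y_{i_l},(a_l,b_l))$ for some $0\le a_l<b_l\le1$. Let $v$ consist of all the $y_{i_l},a_l,b_l$, extended by zero outside $\mathcal S$, together with the indicator function of $\mathcal S$. This is a subanalytic family of maps $S^{n-1}\to[0,1]^m$ with parameter $t$.

Parametrise the $l$th subinterval by $\sigma=a_l+s(b_l-a_l)$, $0\le s\le1$. Then the time, $V$, $V^{-1}$ and $\tau$ become fixed $C^{r+1}$ functions of $(s,v)\in[0,1]^{1+m}$. We denote the time by $\mathcal T(s,v)$. The matrix $W=V^{-1}M(\mathcal T,\xi)$ solves
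\[
\partial_sW=\big(-i|\xi|(\partial_s\mathcal T)\diag(\tau)+\mathcal R\big)W,
\]
where
\[
\mathcal R=(\partial_sV^{-1})V-(\partial_s\mathcal T)V^{-1}B(\mathcal T)V\in C^r([0,1]^{1+m}).
\]
Iterate Duhamel's formula with respect to $\mathcal R$. Each entry of the transfer matrix from $s=0$ to $s=1$ becomes a sum, over $k\ge0$ and sequences $j_0,\dots,j_k$ with prescribed ends, of the integrals
\[
\int_{0<s_1<\dots<s_k<1}e^{i|\xi|\Phi(v)}\prod_{q=1}^k\mathcal R_{j_qj_{q-1}}(s_q,v)\,ds_1\cdots ds_k.
\]
Here, with $s_0=0$ and $s_{k+1}=1$,
\[
\Phi(v)=-\sum_{q=0}^k\int_{s_q}^{s_{q+1}}(\tau_{j_q}\partial_s\mathcal T)(s,v)\,ds.
\]
The intervals in this sum have total length $1$, so the phases lie in a fixed bounded subset of $C^r$. The amplitudes have $C^r$ norm at most $C^{k+1}$. There are at most $N^{k+1}$ sequences, and the simplex has volume $1/k!$.

We multiply this transfer matrix by $V(1,v)$ on the left and by $V^{-1}(0,v)$ on the right, and take the product over the $L$ subintervals. It follows that each entry of $1_{\mathcal S}M(t,\xi)$ is a superposition of symbols \eqref{symbol}. The phases are bounded in $C^r$, and the $C^r$ norms of the amplitudes have bounded total mass, uniformly in $t$.

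In particular $M$ is bounded, which is (A1). Theorem \ref{Th:local} gives (A3) with $\kappa=n-1$. By Gronwall's inequality, $M(t,\cdot)$ is entire with $|M(t,\zeta)|\le Ce^{C|\zeta|}$. Since it is bounded on $\R^n$, the Paley--Wiener--Schwartz theorem gives (A2). So Theorem \ref{Th:global} applies. All $\alpha$ are covered because $U(t)$ commutes with $\jp{D}^\alpha$. The range $p>2$ follows because scalar multipliers of $L^p$ and $L^{p'}$ coincide.
\end{proof}

\section{Proof of Theorem \ref{Th:smooth}}\label{S5}

A symmetric system satisfies (A1) and (A2). It also satisfies (A3) with $\kappa=n$, because $\jp{D}^{-n/2}$ maps $H^1$ to $L^2$. Theorem \ref{Th:global} gives the first assertion for $p\le2$.

For $p>2$, put $s=n(1/2-1/p)$. Take a lattice of unit cubes $Q$, and translates $\chi_Q$ of the cut-off used in \eqref{rep}. Sobolev's embedding and the energy estimate give
\[
\n{U(t)f}_{L^p(Q)}\le C\n{\chi_Qf}_{L^2_s}\le C\n{\chi_Qf}_{L^p_s}.
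\]
We sum the $p$th powers and use $\sum_Q\n{\chi_Qf}_{L^p_s}^p\le C\n{f}_{L^p_s}^p$. The last two inequalities are clear for integer $s$ and follow in general by interpolation.

\medskip
We turn to the example. Write each integer $k\ge1$ as $k=n(l-1)+j$ with $l\ge1$ and $1\le j\le n$, and put $h_k=\varepsilon2^{-l}e_j$, where $0<\varepsilon\le1/4$. Let
\[
S_k=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\ \ (k\text{ odd}),\qquad
S_k=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \ (k\text{ even}).
\]
Let $c_k\ge0$ be a rescaled copy of a fixed bump function, supported in $I_k=(1-\frac1k,1-\frac1{k+1})$, with integral $|h_k|$. Define
\[
A_j(t)=\sum_{k\equiv j\ ({\rm mod}\ n)}c_k(t)S_k.
\]
Since $|h_k|$ decays exponentially and $|I_k|$ only polynomially, $A_j\in C_0^\infty(\R)$. We fix $\varepsilon$ so small that $|A_1|\le1/2$.

The propagator across $I_k$ is
\[
U_kf=P_k^+f(\cdot-h_k)+P_k^-f(\cdot+h_k),\qquad P_k^\pm=\tfrac12(\mathrm{Id}\pm S_k).
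\]
For $t\ge1$ and any $m\ge1$ we have $U(t)=U:=U'U_{nm}\cdots U_1$. Here $U'$ has a unitary multiplier and enlarges supports by at most $n\varepsilon2^{-m}$.

Unit eigenvectors of $S_k$ and $S_{k+1}$ have inner products of modulus $2^{-1/2}$. So every product $P_{nm}^\pm\cdots P_1^\pm$ has norm $2^{-(nm-1)/2}$. The corresponding translations $\sum_{k\le nm}\pm h_k$ are distinct and $\varepsilon2^{-m}$-separated.

Let $0\ne\varphi\in C_0^\infty(\R^n;\C^2)$ and $\varphi_m(x)=\varphi(2^mx)$. Then $U\varphi_m$ is a sum of $2^{nm}$ functions, each bounded by $C2^{-nm/2}\n{\widehat\varphi}_{L^1}$. They are supported in balls of radius $C2^{-m}$ about these translations, and the balls have bounded overlap. Therefore
\begin{equation}\label{flat}
\n{U\varphi_m}_{L^\infty}\le C_\varphi2^{-nm/2}.
\end{equation}
The same bound holds for $U^{-1}=U^*$, because its kernel is obtained from that of $U$ by transposition and reflection.

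Suppose that $\n{Uf}_{L^p}\le C\n{f}_{L^p_s}$, where we may assume $s\ge0$. Let $p<2$. We have $\n{U\varphi_m}_{L^2}=c2^{-nm/2}$, so \eqref{flat} and the inequality
\begin{equation}\label{holder}
\n{g}_{L^2}^2\le\n{g}_{L^\infty}^{2-p}\n{g}_{L^p}^p
\end{equation}
give $\n{U\varphi_m}_{L^p}\ge c2^{-nm/2}$. Since $\n{\varphi_m}_{L^p_s}\le C2^{m(s-n/p)}$, we get $s\ge n(1/p-1/2)$.

For $p>2$ take $f=U^{-1}\varphi_m$, which is supported in a fixed ball. The bound \eqref{flat} for $U^{-1}$, applied to derivatives of $\varphi$, and interpolation give $\n{f}_{L^p_s}\le C2^{m(s-n/2)}$. Since $\n{Uf}_{L^p}=c2^{-nm/p}$, we get $s\ge n(1/2-1/p)$.

\medskip
To obtain coefficients independent of time, put
\[
\widetilde A_1(x)=(\mathrm{Id}+A_1(x_1))^{-1},\qquad\widetilde A_j(x)=A_j(x_1)\quad(j\ge2).
\]
Let $w(t,x)$, $t\in\R$, solve the time-dependent system with $w(0)=f$, and write $x''=(x_2,\dots,x_n)$. At most one $A_j$ is nonzero at any given time, so $\widetilde A_1\widetilde A_j=\widetilde A_j$ for $j\ge2$. It follows that
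\[
u(t,x)=w(x_1,(t-x_1,x''))
\]
solves $\partial_tu+\sum\widetilde A_j\partial_{x_j}u=0$.

If $f$ is supported in $\{1\le x_1\le2\}$, then each $w(t)$ is supported in $\{3/4\le x_1\le9/4\}$. Hence
\[
u(0,x)=f(-x_1,x''),\qquad u(4,x)=(Uf)(4-x_1,x'').
\]
For large $m$, the test functions above can be translated into this slab. They give the same lower bounds for $s$, and Theorem \ref{Th:smooth} is proved.

\section{Application to crystal optics}\label{S6}

We close with Maxwell's equations in $\R^3$,
\begin{equation}\label{maxwell}
\epsilon\,\partial_tE=\operatorname{curl}H-\sigma(t,x)E,\qquad\mu\,\partial_tH=-\operatorname{curl}E.
\end{equation}
Here $\epsilon$ and $\mu$ are constant positive definite real matrices. The conductivity $\sigma$ is a smooth matrix function, bounded with all its derivatives. For a biaxial crystal the characteristic roots have conical singularities, so the system cannot be smoothly diagonalised.

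\begin{cor}\label{Cor:Maxwell}
The solutions of \eqref{maxwell} satisfy \eqref{est} with $s=2|1/p-1/2|$, for all $1<p<\infty$ and $\alpha\in\R$. If $\sigma=0$, no smaller $s$ is possible at any time $t>0$.
\end{cor}

\begin{proof}
In the unknown $(\epsilon^{1/2}E,\mu^{1/2}H)$ the system is of type (I), so Theorem \ref{main} gives the estimate.

For the converse, note that $A(\xi)$ has rank $4$ for every $\xi\ne0$. So the nonzero roots have modulus comparable to $|\xi|$, and the algebraic surface $\{\det(\mathrm{Id}-A(\xi))=0\}$ is bounded. It therefore contains no line segment.

Choose an open cone on which the largest root $\tau>0$ and its eigenprojection $\Pi$ are smooth, and on which $\tau''$ has constant rank. If this rank were less than $2$, then $\nabla\tau$ would be constant on pieces of planes, and $\{\tau=1\}$ would contain a segment. So the rank is $2$.

Take $\widehat f(\xi)=\Pi(\xi)\chi(\xi/\lambda)$, where $\chi\in C_0^\infty(\R^3;\C^6)$ is supported in the cone and $\Pi\chi\ne0$. Stationary phase gives $\n{U(t)f}_{L^\infty}\le C\lambda^2$, while $\n{U(t)f}_{L^2}=c\lambda^{3/2}$. For $p\le2$, \eqref{holder} yields $\n{U(t)f}_{L^p}\ge c\lambda^{2-1/p}$. Since $\n{f}_{L^p_s}\le C\lambda^{s+3-3/p}$, we need $s\ge2/p-1$. As $U(t)$ is a Fourier multiplier operator, the value of $\alpha$ is irrelevant, and the case $p>2$ follows by duality.
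\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} M. F. Atiyah, R. Bott and L. G\aa rding, Lacunas for hyperbolic differential operators with constant coefficients I, Acta Math. 124 (1970), 109--189.

\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, A stationary set method for estimating oscillatory integrals, arXiv:2103.08844.

\bibitem{BN} G. Binyamini and D. Novikov, The Yomdin--Gromov algebraic lemma revisited, Arnold Math. J. 7 (2021), 419--430.

\bibitem{Br1} P. Brenner, The Cauchy problem for symmetric hyperbolic systems in $L_p$, Math. Scand. 19 (1966), 27--37.

\bibitem{Br2} P. Brenner, The Cauchy problem for systems in $L_p$ and $L_{p,\alpha}$, Ark. Mat. 11 (1973), 75--101.

\bibitem{CM} R. Cluckers and D. J. Miller, Stability under integration of sums of products of real globally subanalytic functions and their logarithms, Duke Math. J. 156 (2011), 311--348.

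\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, Illinois J. Math. 44 (2000), 884--888.

\bibitem{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996), 497--540.

\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.

\bibitem{Ka} M. Kac, A stochastic model related to the telegrapher's equation, Rocky Mountain J. Math. 4 (1974), 497--509.

\bibitem{KR} I. Kamotski and M. Ruzhansky, Regularity properties, representation of solutions, and spectral asymptotics of systems with multiplicities, Comm. Partial Differential Equations 32 (2007), 1--35.

\bibitem{Li} O. Liess, Decay estimates for the solutions of the system of crystal optics, Asymptotic Anal. 4 (1991), 61--95.

\bibitem{MU} R. B. Melrose and G. A. Uhlmann, Microlocal structure of involutive conical refraction, Duke Math. J. 46 (1979), 571--582.

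\bibitem{Mi} A. Miyachi, On some estimates for the wave equation in $L^p$ and $H^p$, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 331--354.

\bibitem{Pe} J. C. Peral, $L^p$ estimates for the wave equation, J. Funct. Anal. 36 (1980), 114--145.

\bibitem{PW} J. Pila and A. J. Wilkie, The rational points of a definable set, Duke Math. J. 133 (2006), 591--616.

\bibitem{Ru} W. Rudin, Some theorems on Fourier coefficients, Proc. Amer. Math. Soc. 10 (1959), 855--859.

\bibitem{RSa} M. Ruzhansky and B. Sabitbek, Hyperbolic systems with non-diagonalisable principal part and variable multiplicities, IV: time-dependent characteristics, representation of solutions and regularity, arXiv:2611.21585.

\bibitem{RS} M. Ruzhansky and M. Sugimoto, Global regularity properties for a class of Fourier integral operators, arXiv preprint, October 2015.

\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, Regularity properties of Fourier integral operators, Ann. of Math. (2) 134 (1991), 231--251.

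\bibitem{St} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.

\bibitem{Ta} T. Tao, The weak-type $(1,1)$ of Fourier integral operators of order $-(n-1)/2$, J. Aust. Math. Soc. 76 (2004), 1--21.

\end{thebibliography}

\end{document}
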